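\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lemB}{Lemma B.1}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LWE}{\mathrm{LWE}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title[Ring-LWE with Spherical Errors]{Hardness of Ring-LWE with Spherical Errors and Unboundedly Many Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose an adversary may request any polynomial number of Ring-LWE samples, with errors drawn from one fixed spherical Gaussian law. The known worst-case reductions do not cover this basic form of the problem with polynomial parameters. They either use a secret elliptical error law, or lose a factor of about $\ell^{1/4}$ in the modulus and in the approximation factor when $\ell$ samples are issued. We remove the dependence on $\ell$ for power-of-two cyclotomic rings. The idea is to plant a short secret and to transform the Gaussian errors orthogonally, so that their law depends on the secret only through a single ring element, which can be revealed. For degree $n$, every inverse-polynomial error width $\xi$ and every polynomial modulus $Q\ge 4n^6\xi^{-4}\log^8 n$, we obtain a quantum reduction from approximating the shortest independent vectors problem on ideal lattices within $\widetilde O(n^{7/2}\xi^{-2})$. We also treat Module-LWE of every constant rank, where smaller moduli suffice, and Module-LWE with binary secrets.\\[2mm]
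\noindent\textbf{Key words and phrases:} Ring-LWE; Module-LWE; spherical errors; sample amplification; worst-case to average-case reductions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of lattice-based cryptography rests on the learning with errors (LWE) problem of \cite{regev} and on its more efficient algebraic variants, Ring-LWE \citep{lpr} and Module-LWE \citep{ls}. Each asserts that noisy random linear equations in a secret are indistinguishable from uniform. In the simplest formulation, the errors are spherical Gaussian, their width is public, and the adversary decides how many equations it sees. It is natural to ask whether this formulation is backed by the hardness of worst-case lattice problems.

For plain LWE the answer is yes. Regev's reduction produces errors of unknown width, but that width is one real number, and all values on a fine grid can be tried. Over a cyclotomic ring of degree $n$, the unknown is a list of $n/2$ widths, one for each pair of complex embeddings, and exhaustive search is no longer possible. \cite{lpr}, and later \cite{prs}, therefore offer two statements. One allows any number of samples, but its error law is elliptical, random and secret. The other has a fixed spherical law, but fixes the number $\ell$ of samples in advance and loses a factor $(n\ell/\log(n\ell))^{1/4}$. To our knowledge, it has remained open whether spherical Ring-LWE with unboundedly many samples is worst-case hard for any polynomial modulus and inverse-polynomial error width.

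In this paper, we show that it is, for power-of-two cyclotomic rings. Our main tool is a classical reduction that turns a constant number of Ring-LWE samples into arbitrarily many samples for a new secret, with spherical errors whose width does not depend on their number. The new secret is built from a short vector $z$ of ring elements. An \emph{orthogonal transformation} of the Gaussian errors shows that, once the samples are replaced by computationally indistinguishable ones, they depend on $z$ only through a linear hash of $z$ and the \emph{Gram element} $\sum_j z_j\bar z_j$. The Gram element encodes all $n/2$ unknown widths. Since it is a ring element with small integer coefficients, we can afford to reveal it exactly, at a cost in entropy that is the same for every $\ell$.

Combined with the bounded-sample theorem of \cite{prs}, this gives worst-case hardness with a fixed polynomial modulus and a fixed polynomial approximation factor. For Ring-LWE with error width $\xi$, the modulus must exceed $\widetilde O(n^6\xi^{-4})$. For Module-LWE of constant rank $D\ge2$ and modulus $Q$, it suffices that $\xi Q\ge\widetilde O(n^{3/2})Q^{1/D}$. Two limitations should be stated. We do not treat other rings, and in rank one we do not reach moduli as small as $\mathrm{poly}(n)/\xi$, with a fixed polynomial, for all $\xi$.

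Several lines of work are related to ours. New samples can be generated as random combinations of old ones \citep{gpv,acps}. Their errors have an unknown covariance, which \cite{okada} handle for plain LWE by means of the R\'enyi divergence. \cite{ms} show that plain LWE stays hard when the norm of the error is revealed. For rings they formulate a known-covariance assumption, which we neither use nor prove. Our sequence of hybrids is of the type developed for short secrets by \cite{gkpv}, \cite{blprs} and \cite{mic}. The last of these is closest to our argument: it passes from boundedly many to arbitrarily many plain LWE samples, using secrets with entries $\pm1$, whose norm is constant. Module analogues are given by \cite{lin} and \cite{bjrw}; over a ring, binary secrets no longer have a constant Gram element. To trade rank for modulus we use the method of \cite{blprs} and \cite{ad}, and knowledge of the Gram element lets us cancel the distortion that this method causes in the errors.

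The remaining sections are arranged as follows. Section~\ref{sec:lwe} defines the problems and recalls the bounded-sample theorem. Section~\ref{sec:orth} develops the orthogonal transformation and the rounding step that leads to the target modulus. Section~\ref{sec:amp} states the sample amplification theorem, and Section~\ref{sec:hard} derives the hardness results. Proofs and the choice of the planted secret are given in two appendices.

\section{Cyclotomic Rings, Gaussian Errors, and Learning with Errors}\label{sec:lwe}

Let $n\ge4$ be a power of two, and put
\[
R=\Z[X]/(X^n+1),\qquad K=\mathbb{R}[X]/(X^n+1),\qquad \T=K/R,\qquad R_q=R/qR.
\]
We identify $K$ with $\mathbb{R}^n$ through coefficients, and write $\bar x(X)=x(X^{-1})$. Multiplication by $X$ is an orthogonal map, so multiplication by $\bar x$ is the transpose of multiplication by $x$. For $u,z\in K^d$, let $u\cdot z=\sum_j u_jz_j$. To $z\in R^d$ we attach the linear map $Z:K^d\to K$ given by $Zu=u\cdot z$, and the Gram element
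\[
G=G(z)=\sum_{j=1}^d z_j\bar z_j\in R.
\]
We identify $G$ with its multiplication matrix, so that $G=ZZ^\top$. Its eigenvalues are the numbers $\sum_j|z_j(\omega)|^2$, where $\omega$ runs over the roots of $X^n+1$, and $\|G\|$ denotes the largest of them.

For a positive semidefinite matrix $\Sigma$, we let $\N(\Sigma)$ be the centered Gaussian law with covariance $\Sigma/(2\pi)$. Thus $\N(\alpha^2I)$, the \emph{spherical} law of width $\alpha$, has density proportional to $\exp(-\pi\|x\|^2/\alpha^2)$. Distances between laws are in total variation, and $\log$ is the natural logarithm. As is customary, algorithms operate on real numbers, and all parameters are efficiently computable.

In the problem $\LWE(k,q,\alpha)$, a secret $s$ is drawn uniformly from $R_q^k$, and independent samples
\[
(a,\;a\cdot s/q+e)\in R_q^k\times\T
\]
are issued, with $a$ uniform and $e\sim\N(\alpha^2I)$. This is Ring-LWE for $k=1$, and Module-LWE of rank $k$ in general. For an algorithm $\mathcal A$ with output in $\{0,1\}$, we write
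\[
\Adv^m_{k,q,\alpha}(\mathcal A)=\Prob[\mathcal A=1\mid m\text{ LWE samples}]-\Prob[\mathcal A=1\mid m\text{ uniform samples}].
\]
To \emph{solve} the problem is to achieve an advantage whose absolute value is non-negligible. The worst-case problem Ideal-SIVP$_\gamma$ asks, given a nonzero ideal of $R$, for $n$ linearly independent elements of it whose maximal length is within a factor $\gamma$ of the smallest possible.

The following is the spherical-error theorem of \citet[Corollaries~6.3 and~7.3]{prs}. For primes $q\equiv1\pmod{2n}$ it goes back to \citet[Theorem~3.6]{lpr}.

\begin{thm}\label{thm:prs}
Let $q\ge2$ and $m\ge1$ be polynomially bounded in $n$, and let $\alpha_0<n^{-1/2}$ satisfy $\alpha_0q\ge\log n$. If
\[
\alpha\ge\alpha_0\sqrt n\,\big(nm/\log(nm)\big)^{1/4},
\]
then there is a polynomial-time quantum reduction from Ideal-SIVP$_\gamma$, with $\gamma=\widetilde O(\sqrt n/\alpha_0)$, to solving $\LWE(1,q,\alpha)$ with $m$ samples.
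\end{thm}

\begin{rem}
The cited papers work modulo the dual ideal $n^{-1}R$ and measure widths in the canonical embedding, which multiplies our lengths by $\sqrt n$. Multiplying their samples by $n$ gives ours, and accounts for the factor $\sqrt n$ in the bound on $\alpha$. Larger widths are covered by adding noise.
\end{rem}

To reach width $\xi$ with $\ell$ samples, Theorem~\ref{thm:prs} needs, up to logarithms, a modulus of order $n^{3/4}\ell^{1/4}/\xi$ and an approximation factor of order $n^{5/4}\ell^{1/4}/\xi$. No fixed polynomial choice serves all polynomial $\ell$. Nor does it help to form Gaussian combinations of $m$ given samples. If these have errors $e=(e_1,\ldots,e_m)$, the new errors have covariance essentially proportional to $G(e)$. They could be made spherical by adding independent noise with complementary covariance, but $G(e)$ is unknown. We will instead arrange that the relevant Gram element belongs to a vector which the reduction chooses itself.

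\section{An Orthogonal Transformation}\label{sec:orth}

\subsection{Preliminaries}
The source problem will be $\LWE(k,p,\alpha)$, where $p\equiv5\pmod8$ is prime. The target problem will be $\LWE(D,Q,\xi)$. We fix integers $h\ge1$ and $B\ge2$ with $B^h\le Q$, and put
\[
r=Dh,\qquad d=k+r,\qquad \rho=\frac{2\sqrt n}{\min(B,p)}.
\]
Throughout, $d\le2^n$.

We recall the structure of $R_p$, which is also exploited by \cite{ln}. The order of $p$ modulo $2n$ is $n/2$. Hence, with $\iota^2\equiv-1\pmod p$, the ideal $pR$ is the product of the two primes $\fp_\pm=(p,X^{n/2}\mp\iota)$, whose residue fields have $p^{n/2}$ elements. An element $\sum_{j<n/2}(a_j+b_jX^{n/2})X^j$ lies in $\fp_\pm$ exactly when $a_j\pm\iota b_j\equiv0\pmod p$ for all $j$. In that case $p$ divides $a_j^2+b_j^2$, so that
\begin{equation}\label{eq:pair}
(a_j,b_j)=(0,0)\quad\text{or}\quad a_j^2+b_j^2\ge p,\qquad 0\le j<n/2.
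\end{equation}

The planted vector $z$ will be drawn from an efficiently samplable law $\zeta$ on $R^d$. We make the following assumptions, for some $L\ge1$.

\medskip
\textbf{A1.} $\|G(z)\|\le L^2$ for all $z$ in the support of $\zeta$.

\medskip
\textbf{A2.} For each $\fa\in\{\fp_+,\fp_-,pR\}$ and each $c\in R^d$,
\[
\Prob[z\equiv c\bmod\fa]\le|R/\fa|^{-k}\,(2L^2+1)^{-n/2}\,2^{-2n}.
\]

\medskip
Under these assumptions, a linear hash of $z$ is uniform even to someone who knows $G(z)$. The next lemma is an instance of the leftover hash lemma over rings with leakage; see \cite{lw} and \cite{bl}.

\begin{lem}\label{lem:hash}
Let $z\sim\zeta$, and let $C\in R_p^{k\times d}$ and $t\in R_p^k$ be uniform, all three independent. Under A1--A2, the distance between $(C,Cz,G(z))$ and $(C,t,G(z))$ is at most $2^{-n}$.
\end{lem}

\subsection{Transformation}
Fix $z\in R^d$ and a positive definite $n\times n$ matrix $\Sigma$ with $\Sigma\succeq4\alpha^2G$. If $u$ and $e$ are independent Gaussian vectors, the covariance between $u$ and $u\cdot z+e$ reveals $z$. Our aim is to remove this covariance, while keeping $e\sim\N(\Sigma)$ and keeping a spherical component of $u$ that is independent of $e$. To this end, we put $M=\sqrt2\,\alpha\,\Sigma^{-1/2}Z$, so that $\|M\|^2\le1/2$, and consider the dilation of \cite{halmos},
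\[
U=\begin{pmatrix}(I-M^\top M)^{1/2}&M^\top\\-M&(I-MM^\top)^{1/2}\end{pmatrix}.
\]

\begin{lem}\label{lem:U}
The matrix $U$ is orthogonal.
\end{lem}

Since $U$ preserves the standard Gaussian law on $K^d\times K$, it gives two descriptions of the same errors. One is in terms of $z$, and the other involves only $G$.

\begin{thm}\label{thm:orth}
Let $e\sim\N(\Sigma)$, $u^0\sim\N(\alpha^2I)$ and $u^1\sim\N(\alpha^2(I-2M^\top M))$ be independent, with $e\in K$ and $u^0,u^1\in K^d$. Put
\begin{equation}\label{eq:uw}
u=u^0+u^1-2\alpha^2Z^\top\Sigma^{-1}e,\qquad w=u\cdot z+e.
\end{equation}
Then $u$ and $w$ are independent, with $u\sim\N(2\alpha^2I)$ and $w\sim\N(\Sigma-2\alpha^2G)$.
\end{thm}

\begin{rem}
Equivalent Gaussian conditioning arguments are used to handle noisy linear hints by \cite{bd}, \cite{klss} and \cite{ms}. What matters here is that $\Sigma$ may be any function of $G$, and that $u^0$ enters \eqref{eq:uw} additively, so that it can be the hidden error of a source sample.
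\end{rem}

\subsection{Target modulus}
We will first produce samples $(y,b)\in\T^d\times\T$, and then round $y$ to obtain samples of rank $D$ and modulus $Q$. The rounding combines the rank--modulus exchange of \cite{blprs} and \cite{ad} with the normal form of \cite{acps}.

Index the last $r$ coordinates of $K^d$ by pairs $(i,j)$, with $1\le i\le D$ and $0\le j<h$. For $x\in R_Q^D$ and $z\in R^d$, define
\[
\varphi(x)=\big(B^jx_i/Q\big)_{i,j}\in\T^r,\qquad S(z)=\Big(\sum_{j=0}^{h-1}B^jz_{i,j}\Big)_{i}\in R_Q^D.
\]
Call $C\in R_p^{k\times d}$ \emph{regular} if its first $k$ columns form an invertible matrix. For regular $C$, the homomorphism
\[
\psi_C:R_p^k\times R_Q^D\to\T^d,\qquad \psi_C(\nu,x)=\nu C/p+(0,\varphi(x)),
\]
is injective, and it satisfies
\begin{equation}\label{eq:psi}
\psi_C(\nu,x)\cdot z=\nu\cdot(Cz)/p+x\cdot S(z)/Q\quad\text{in }\T,\qquad z\in R^d.
\end{equation}
Let $\Lambda_C\subset K^d$ be the lattice of all points that reduce modulo $R^d$ to an element of the image of $\psi_C$.

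\begin{lem}\label{lem:basis}
For regular $C$, one can efficiently compute a basis of $\Lambda_C$ whose Gram--Schmidt vectors have length at most $2/\min(B,p)$.
\end{lem}

\begin{lem}\label{lem:round}
There is an efficient randomized algorithm which, given a regular $C$ and $y\in\T^d$, outputs $(\nu,x,f)\in R_p^k\times R_Q^D\times K^d$ with $\psi_C(\nu,x)=y+f$ in $\T^d$. If $y$ is uniform, the output is within distance $2^{-n}$ of an independent triple in which $\nu$ and $x$ are uniform and $f\sim\N(\rho^2I)$.
\end{lem}

Rounding thus adds a term $-f\cdot z\sim\N(\rho^2G)$ to the error. This too depends on $z$ only through $G$, so we can compensate for it in advance.

\section{Sample Amplification}\label{sec:amp}

We need one more assumption, which says that the target width leaves room for the compensation.

\medskip
\textbf{A3.} $\xi^2\ge(4\alpha^2+\rho^2)L^2$.

\medskip
For $z$ in the support of $\zeta$, we take
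\begin{equation}\label{eq:Sigma}
\Sigma=\xi^2I-\rho^2G(z).
\end{equation}
By A1 and A3, we have $\Sigma\succeq4\alpha^2L^2I$. Consequently,
\begin{equation}\label{eq:room}
\Sigma\succeq4\alpha^2G\qquad\text{and}\qquad\Sigma-2\alpha^2G\succeq\alpha^2I.
\end{equation}
Samples $(y,y\cdot z+e)$ with $y$ uniform and $e\sim\N(\Sigma)$ are turned by Lemma~\ref{lem:round} into samples with spherical errors of width $\xi$. Theorem~\ref{thm:orth} and Lemma~\ref{lem:hash} allow us to show that they are pseudorandom. This is the content of our main reduction.

\begin{thm}\label{thm:amp}
Assume A1--A3. For every $\ell\ge1$ and every algorithm $\mathcal A$, there is an algorithm $\mathcal B$ such that
\[
\big|\Adv^{\ell}_{D,Q,\xi}(\mathcal A)\big|\le2\ell\,\big|\Adv^{d+1}_{k,p,\alpha}(\mathcal B)\big|+(2\ell+9)\,2^{-n}.
\]
The algorithm $\mathcal B$ samples $\zeta$ once, runs $\mathcal A$ once, and otherwise uses classical time polynomial in $\ell$, $n$, $d$, $\log p$ and $\log Q$. The same bound holds if the uniform secret of the target problem is replaced by $S(z)$, with $z\sim\zeta$.
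\end{thm}

\begin{rem}
The number $\ell$ does not occur in A1--A3, and the source problem is needed with only $d+1$ samples. Each target sample uses a fresh source secret. Thus $\ell$ affects the running time and the advantage, but none of the parameters of either problem.
\end{rem}

\section{Worst-Case Hardness}\label{sec:hard}

We now take $k=1$ and keep $d$ constant. Appendix~B shows that A1--A2 then hold when $z$ has coefficients of order $(p\sqrt{n\log n})^{1/r}$, provided that $r\ge2$. Theorems~\ref{thm:prs} and~\ref{thm:amp} lead to the following result.

\begin{thm}\label{thm:main}
Fix integers $D,h\ge1$ with $r=Dh\ge2$. Let $P$ and $Q$ be positive integers, polynomially bounded in $n$, and let $\xi\in(0,1)$. Suppose that
\[
Q\ge P^h\qquad\text{and}\qquad\xi\ge n^{3/2}(\log n)^2\,P^{-1+1/r}.
\]
Then there is a polynomial-time quantum reduction from Ideal-SIVP$_\gamma$, with $\gamma=\widetilde O(\sqrt n\,P)$, to solving $\LWE(D,Q,\xi)$ with any polynomial number of samples. The factor $\gamma$ does not depend on that number.
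\end{thm}

\subsection{Ring-LWE}
Taking $D=1$, $h=2$ and $P=\lceil n^3\xi^{-2}\log^4n\rceil$ answers the question raised in the Introduction.

\begin{cor}\label{cor:ring}
Let $\xi\in(0,1)$, and let $Q\ge4n^6\xi^{-4}\log^8n$ be polynomially bounded. If Ideal-SIVP$_\gamma$ is hard for quantum polynomial time, for a suitable $\gamma=\widetilde O(n^{7/2}\xi^{-2})$, then no polynomial-time algorithm solves Ring-LWE with modulus $Q$ and spherical errors of width $\xi$, however many samples it requests.
\end{cor}

A larger constant $h$ improves the approximation factor at the expense of a larger, but still polynomial, modulus. With $P=\lceil(n^{3/2}\xi^{-1}\log^2n)^{h/(h-1)}\rceil$, we obtain $\gamma=O(n^{2+\varepsilon}\xi^{-1-\varepsilon})$ for any prescribed $\varepsilon>0$, once $h$ is large enough.

\begin{rem}
The result extends to discrete errors. Rounding $b$ to $Q^{-1}R$ with a discrete Gaussian of width $\xi$ maps uniform samples to uniform samples. Since $\xi Q\ge\sqrt n$, it maps continuous errors of width $\xi$ to discrete Gaussian errors of width $\sqrt2\,\xi$, up to a distance $O(2^{-n})$ per sample \citep[Theorem~3.1]{peikert}.
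\end{rem}

\subsection{Module-LWE}
In rank at least two we may take $h=1$ and $P=Q$.

\begin{cor}\label{cor:module}
Fix $D\ge2$. Let $Q$ be polynomially bounded, and let $\xi\in(0,1)$ satisfy $\xi Q\ge n^{3/2}(\log n)^2Q^{1/D}$. Then Ideal-SIVP$_\gamma$, with $\gamma=\widetilde O(\sqrt n\,Q)$, reduces in quantum polynomial time to solving $\LWE(D,Q,\xi)$ with any polynomial number of samples.
\end{cor}

The worst-case problem here concerns ideals, not modules of rank $D$. Theorem~\ref{thm:amp} also allows a source problem of higher rank $k$, as in the next application.

\subsection{Binary secrets}
When the rank grows logarithmically with the source modulus, the planted secret can be binary.

\begin{cor}\label{cor:binary}
Let $p\equiv5\pmod8$ be prime, let $Q\ge2$ and $k+D\le2^n$, and suppose that
\[
D\ge k\log_2p+\tfrac12\log_2(2Dn^2+1)+2,\qquad
\xi\ge2n\sqrt D\,\Big(\alpha^2+\frac{n}{\min(p,Q)^2}\Big)^{1/2}.
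\]
Then the bound of Theorem~\ref{thm:amp}, with $d=k+D$, holds for the target problem in which the coefficients of the secret are independent uniform bits.
\end{cor}

\section*{Appendix A: Proofs}

\subsection*{Proof of Lemma~\ref{lem:hash}}
Write $G=\sum_{j<n}g_jX^j$. Since $G=\bar G$, we have $g_{n-j}=-g_j$ for $0<j<n$, so $G$ is determined by $g_0,\ldots,g_{n/2-1}$. The coefficient vector of $G$ is the image of the unit vector $1$ under multiplication by $G$, so A1 gives $|g_j|\le L^2$. Hence $G$ takes at most $(2L^2+1)^{n/2}$ values.

Let $z'$ be a conditionally independent copy of $z$ given $G$, independent of $C$. For $\fa\in\{\fp_+,\fp_-,pR\}$, Assumption A2 yields
\[
\Prob[z\equiv z'\bmod\fa]\le\sum_g\max_c\Prob[z\equiv c\bmod\fa,\ G=g]\le|R/\fa|^{-k}2^{-2n}.
\]
Given $z$ and $z'$, let $\fa$ be the ideal generated by $p$ and the coordinates of $z-z'$. It is one of $R$, $\fp_+$, $\fp_-$ and $pR$. The vector $C(z-z')$ is uniform on $(\fa/pR)^k$, so it vanishes with probability $p^{-kn}|R/\fa|^k$. It follows that
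\[
p^{kn}\,\Prob[Cz=Cz']\le1+\sum_{\fa\in\{\fp_+,\fp_-,pR\}}|R/\fa|^k\,\Prob[z\equiv z'\bmod\fa]\le1+3\cdot2^{-2n}.
\]
By the Cauchy--Schwarz inequality, applied conditionally on $(C,G)$, and then Jensen's inequality, the distance in question is at most
\[
\tfrac12\big(p^{kn}\,\Prob[Cz=Cz']-1\big)^{1/2}\le2^{-n}.
\]

\subsection*{Proof of Lemma~\ref{lem:U}}
The diagonal blocks of $UU^\top$ are $(I-M^\top M)+M^\top M$ and $MM^\top+(I-MM^\top)$, which are identity matrices. The off-diagonal blocks vanish because
\[
M(I-M^\top M)^{1/2}=(I-MM^\top)^{1/2}M,
\]
as one sees from a singular value decomposition of $M$.

\subsection*{Proof of Theorem~\ref{thm:orth}}
We have $u^0+u^1\sim\N(2\alpha^2(I-M^\top M))$. We may therefore write
\[
u^0+u^1=\sqrt2\,\alpha\,(I-M^\top M)^{1/2}\eta_1,\qquad e=\Sigma^{1/2}\eta_2,
\]
with $(\eta_1,\eta_2)\sim\N(I)$. By Lemma~\ref{lem:U}, the vector $(\eta_1',\eta_2')=U^\top(\eta_1,\eta_2)$ also has law $\N(I)$. Its first block is
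\[
\eta_1'=(I-M^\top M)^{1/2}\eta_1-M^\top\eta_2,
\]
so that $u=\sqrt2\,\alpha\,\eta_1'$. The second block of the identity $(\eta_1,\eta_2)=U(\eta_1',\eta_2')$ reads
\[
\eta_2=-M\eta_1'+(I-MM^\top)^{1/2}\eta_2'.
\]
Multiplying by $\Sigma^{1/2}$, we find $w=Zu+e=\Sigma^{1/2}(I-MM^\top)^{1/2}\eta_2'$. Thus $u$ and $w$ are independent. They have the stated laws, because $\Sigma^{1/2}(I-MM^\top)\Sigma^{1/2}=\Sigma-2\alpha^2G$.

\subsection*{Proof of Lemma~\ref{lem:basis}}
Let $g=(1,B,\ldots,B^{h-1})$ and $\Lambda_g=\Z^h+\Z g/Q$. The dual lattice of $\Lambda_g$ consists of the integer vectors whose inner product with $g$ is divisible by $Q$. Let $\epsilon_0,\ldots,\epsilon_{h-1}$ be the unit vectors, and put $v_j=B\epsilon_j-\epsilon_{j+1}$ for $0\le j\le h-2$. The $v_j$ are orthogonal to $g$, and together with $\epsilon_0$ they form a basis of $\Z^h$. Hence
\[
(v_{h-2},\ldots,v_0,\,Q\epsilon_0)
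\]
is a basis of the dual lattice.

Each $v_j$ has the entry $B$ in a position where all preceding vectors vanish, so its Gram--Schmidt length is at least $B$. The last Gram--Schmidt length is $Q/\|g\|\ge B^h/(2B^{h-1})=B/2$. The dual basis, taken in reverse order, has the reciprocal Gram--Schmidt lengths. It is thus a basis of $\Lambda_g$ with Gram--Schmidt lengths at most $2/B$.

Since $C$ is regular, the projection onto the first $k$ coordinates maps $\Lambda_C$ onto $p^{-1}R^k$. Its kernel in $\Lambda_C$ is an orthogonal sum of $Dn$ copies of $\Lambda_g$, one for each index $i$ and each power of $X$. List the bases of these copies first. Then list lifts to $\Lambda_C$ of the standard basis of $p^{-1}R^k$, which are found by inverting the first $k$ columns of $C$. The Gram--Schmidt lengths of the lifts equal $1/p$, and the claim follows.

\subsection*{Proof of Lemma~\ref{lem:round}}
We use a standard fact about a lattice $\Lambda\subset\mathbb{R}^N$, given by a basis whose Gram--Schmidt lengths are at most $\tau$. If $0<\varepsilon\le1/2$ and
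\[
\rho\ge\tau\big(\log(2N(1+1/\varepsilon))/\pi\big)^{1/2},
\]
then, for all $y\in\mathbb{R}^N$,
\[
\theta(y):=\sum_{v\in\Lambda}e^{-\pi\|v-y\|^2/\rho^2}\le(1+\varepsilon)\frac{\rho^N}{\det\Lambda};
\]
see \citet[Lemma~3.1]{gpv} and \citet[Claim~3.8]{regev}. Moreover, one can efficiently sample $v\in\Lambda$ with probability $e^{-\pi\|v-y\|^2/\rho^2}/\theta(y)$ \citep[Lemma~2.3]{blprs}.

We take $\Lambda=\Lambda_C$, $N=dn$ and $\varepsilon=2^{-n}$. Since $d\le2^n$, we have
\[
\log(2N(1+2^n))\le\log(4n\cdot4^n)\le\pi n.
\]
By Lemma~\ref{lem:basis}, our value of $\rho$ satisfies the condition above.

The algorithm lifts $y$ to $K^d$ and samples $v$ as described. It outputs $f=v-y$, together with the unique $(\nu,x)$ such that $\psi_C(\nu,x)=v$ in $\T^d$. Suppose that $y$ is uniform, and let $J=|\Lambda_C/R^d|=1/\det\Lambda_C$. With respect to counting measure and Lebesgue measure, the output has density
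\[
\frac{e^{-\pi\|f\|^2/\rho^2}}{\theta(\psi_C(\nu,x)-f)}\ge\frac1{1+2^{-n}}\cdot\frac1J\cdot\rho^{-N}e^{-\pi\|f\|^2/\rho^2}.
\]
The last two factors form the density of the independent triple in the statement. The distance is therefore at most $2^{-n}$.

\subsection*{Proof of Theorem~\ref{thm:amp}}
It suffices to treat the secret $S(z)$. Indeed, for a single uniform $s'\in R_Q^D$, replacing every sample $(x,b)$ by $(x,b+x\cdot s'/Q)$ makes the secret uniform and preserves the uniform law.

We define four experiments. Each outputs $C\in R_p^{k\times d}$, $t\in R_p^k$, and pairs $(y_i,b_i)\in\T^d\times\T$ for $1\le i\le\ell$. In each, $C$ is uniform, $z\sim\zeta$ is independent of $C$, and $\Sigma$ is given by \eqref{eq:Sigma}. All other variables are drawn independently given $z$ and $C$.
\begin{itemize}
\item[$H_0$:] $t=Cz$, $y_i$ is uniform, and $b_i=y_i\cdot z+e_i$ with $e_i\sim\N(\Sigma)$.
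\item[$H_1$:] $t=Cz$, and
\[
y_i=\beta_iC/p+u_i,\qquad b_i=\beta_i\cdot t/p+w_i,
\]
with $\beta_i\in R_p^k$ uniform, $u_i\sim\N(2\alpha^2I)$ and $w_i\sim\N(\Sigma-2\alpha^2G)$.
\item[$H_2$:] As $H_1$, except that $t$ is uniform.
\item[$H_3$:] $t$ and all $(y_i,b_i)$ are uniform.
\end{itemize}
The output of each experiment is processed in the same way. If $C$ is not regular, we give $\mathcal A$ a fixed input. Otherwise, we apply Lemma~\ref{lem:round} to each $y_i$, obtain $(\nu_i,x_i,f_i)$, and give $\mathcal A$ the samples
\begin{equation}\label{eq:post}
(x_i,\;b_i-\nu_i\cdot t/p),\qquad1\le i\le\ell.
\end{equation}
This processing uses neither $z$ nor $G$. Let $\delta_j$ be the probability that $\mathcal A$ then outputs $1$ in experiment $H_j$.

\emph{The first and last experiments.} A uniform $k\times k$ matrix over a field with $F$ elements is singular with probability at most $\sum_{i\ge1}F^{-i}\le2/F$. Hence $C$ fails to be regular with probability at most $4p^{-n/2}\le4\cdot2^{-n}$.

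Suppose that $C$ is regular. In $H_0$, we have $y_i=\psi_C(\nu_i,x_i)-f_i$, so \eqref{eq:psi} gives
\[
b_i-\nu_i\cdot t/p=x_i\cdot S(z)/Q+(e_i-f_i\cdot z).
\]
Condition on $z$ and $C$. By Lemma~\ref{lem:round}, at a total cost of $\ell2^{-n}$ in distance, we may take the $x_i$ to be uniform and the $f_i$ to have law $\N(\rho^2I)$, independently of each other and of the $e_i$. Then
\[
e_i-f_i\cdot z\sim\N(\Sigma+\rho^2G)=\N(\xi^2I),
\]
so that \eqref{eq:post} consists of target samples with secret $S(z)$. In $H_3$, the same lemma shows that \eqref{eq:post} is within $\ell2^{-n}$ of uniform. Consequently,
\begin{equation}\label{eq:ends}
\big|\Adv^\ell_{D,Q,\xi}(\mathcal A)-(\delta_0-\delta_3)\big|\le(2\ell+8)2^{-n}.
\end{equation}

\emph{From $H_1$ to $H_2$.} The matrix $\Sigma$ is a function of $G$. Hence $H_1$ and $H_2$ apply the same randomized map to $(C,t,G)$, and Lemma~\ref{lem:hash} gives
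\begin{equation}\label{eq:mid}
|\delta_1-\delta_2|\le2^{-n}.
\end{equation}

\emph{The computational steps.} Consider the following auxiliary problem. We are given a uniform matrix $A\in R_p^{k\times(d+1)}$ and $\ell$ independent rows in $\T^{d+1}$. Either all rows are uniform, or all are \emph{LWE rows} $\beta_iA/p+o_i$, with $\beta_i$ uniform and $o_i\sim\N(\alpha^2I)$.

The matrix $A$ together with one row is an instance of $\LWE(k,p,\alpha)$ with $d+1$ samples. Given such an instance, we can place its row in a uniformly random position, generate LWE rows for the earlier positions, and generate uniform rows for the later ones. By telescoping, an algorithm with advantage $\Delta$ for the auxiliary problem yields one with advantage exactly $\Delta/\ell$ for the source problem.

We describe two algorithms for the auxiliary problem. The first discards the last column of $A$ and the last entry of every row, and calls what remains $C$ and $y_1^0,\ldots,y_\ell^0$. It samples $z\sim\zeta$ and puts $t=Cz$. For each $i$, it samples $e_i$ and $u_i^1$ as in Theorem~\ref{thm:orth}, which applies by \eqref{eq:room}, and it sets
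\[
y_i=y_i^0+u_i^1-2\alpha^2Z^\top\Sigma^{-1}e_i,\qquad b_i=y_i\cdot z+e_i.
\]
If the rows are uniform, then $y_i$ is uniform and independent of $(z,C,e_i)$, and we obtain $H_0$. If instead $y_i^0=\beta_iC/p+u_i^0$, then, in the notation of \eqref{eq:uw},
\[
y_i=\beta_iC/p+u_i,\qquad b_i=\beta_i\cdot t/p+u_i\cdot z+e_i=\beta_i\cdot t/p+w_i.
\]
By Theorem~\ref{thm:orth}, we obtain $H_1$. The algorithm carries out the processing above and returns the complement of the output of $\mathcal A$. Its advantage is $\delta_0-\delta_1$.

The second algorithm writes $A=(C\mid t)$ and samples $z\sim\zeta$ independently, using it only to compute $G$ and $\Sigma$. To each row it adds independent noise, with law $\N(\alpha^2I)$ on the first $d$ entries and $\N(\Sigma-2\alpha^2G-\alpha^2I)$ on the last. This is possible by \eqref{eq:room}. LWE rows now give $H_2$, and uniform rows give $H_3$. The algorithm carries out the processing and returns the output of $\mathcal A$. Its advantage is $\delta_2-\delta_3$.

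Let $\mathcal B$ be the algorithm for the source problem obtained by choosing one of these two with probability $1/2$ each. Then
\[
2\ell\,\Adv^{d+1}_{k,p,\alpha}(\mathcal B)=(\delta_0-\delta_1)+(\delta_2-\delta_3).
\]
Together with \eqref{eq:ends} and \eqref{eq:mid}, this proves the theorem.

\subsection*{Proof of Theorem~\ref{thm:main}}
We may assume that $n$ is large. Below, $c_1$ and $c_2$ depend only on $r$. Since $\xi<1$, we have $P\ge n^{3/2}\log^2n$. By the prime number theorem for arithmetic progressions, there is a prime $p\equiv5\pmod8$ in $[P/2,P]$, and it can be found by search. We take $k=1$, $d=r+1$ and $B=P$, so that $\rho=2\sqrt n/p$. We also take
\[
\alpha_0=\frac{\log n}{p},\qquad\alpha=\alpha_0\sqrt n\,\big(n(d+1)\big)^{1/4}.
\]
By Theorem~\ref{thm:prs}, Ideal-SIVP$_\gamma$ with $\gamma=\widetilde O(\sqrt n\,P)$ reduces to solving $\LWE(1,p,\alpha)$ with $d+1$ samples.

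Lemma~B.1 below provides a law $\zeta$ satisfying A1--A2 with $L\le c_1p^{1/r}(n\log n)^{3/4}$. Then
\[
L\,(4\alpha^2+\rho^2)^{1/2}\le c_2\,n^{3/2}(\log n)^{7/4}P^{-1+1/r}\le\xi,
\]
so A3 holds too. If $\mathcal A$ solves $\LWE(D,Q,\xi)$ with polynomially many samples, the algorithm $\mathcal B$ of Theorem~\ref{thm:amp} therefore solves $\LWE(1,p,\alpha)$ with $d+1$ samples. None of $p$, $\alpha$ and $\gamma$ depends on $\mathcal A$.

\subsection*{Proof of Corollary~\ref{cor:binary}}
Take $h=1$ and $B=Q$. Let the first $k$ coordinates of $z$ be zero, and let the coefficients of the other $D$ coordinates be independent uniform bits. Then $S(z)$ is the required binary secret. Since $|z_j(\omega)|\le n$, Assumption A1 holds with $L=n\sqrt D$.

By \eqref{eq:pair} and $p>2$, distinct values of $z$ are distinct modulo each of $\fp_+$, $\fp_-$ and $pR$. The probabilities in A2 are thus at most $2^{-nD}$, and A2 follows from the condition on $D$. The condition on $\xi$ is A3.

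\section*{Appendix B: Discussion of Assumptions A1--A2}

It remains to exhibit a suitable law $\zeta$ in constant rank. Heuristically, a vector with $r+1$ coordinates and coefficients of size $\sigma$ has entropy about $(r+1)n\log\sigma$. Its Gram element has $n/2$ free coefficients of size about $\sigma^2$, and so uses up the entropy of only one coordinate. The remainder must cover the $n\log p$ needed for the hash, which suggests $\sigma\approx p^{1/r}$. The following lemma makes this precise.

\begin{lemB}
Fix $r\ge2$, and let $k=1$ and $d=r+1$. For all sufficiently large $n$ and every prime $p\equiv5\pmod8$ with $p\ge\frac12n^{3/2}\log^2n$, there is an efficiently samplable law $\zeta$ satisfying A1--A2 with $L\le c_1p^{1/r}(n\log n)^{3/4}$, where $c_1$ depends only on $r$.
\end{lemB}

\begin{proof}
Put
\[
\kappa=\lceil4dn\log(4dn)\rceil,\qquad\sigma=\big\lceil(2p\sqrt\kappa)^{1/r}\big\rceil,\qquad L=\sigma\sqrt\kappa.
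\]
As $r\ge2$, the stated bound on $L$ holds. Moreover, $2\sigma<p$ for large $n$.

Let $z$ have independent coefficients, uniform on the integers in $[-\sigma,\sigma]$. Consider the real and imaginary parts of $z_j(\omega)$, for $j\le d$ and one root $\omega$ from each conjugate pair. There are $dn$ of them. By Hoeffding's inequality, each exceeds $(2n\sigma^2\log(4dn))^{1/2}$ in absolute value with probability at most $1/(2dn)$. With probability at least $1/2$, we therefore have
\[
\|G(z)\|\le4dn\sigma^2\log(4dn)\le L^2.
\]
Let $\zeta$ be the law of $z$ conditioned on $\|G(z)\|\le L^2$. It can be sampled by rejection, it satisfies A1, and its probabilities are at most twice the unconditional ones. In checking A2, we use $2L^2+1\le3L^2$.

Consider $\fa=pR$. Since $2\sigma<p$, the class of $z$ determines $z$, so each class has probability at most $2(2\sigma)^{-dn}$. After taking $n$th roots, A2 follows from
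\[
2(2\sigma)^{-d}\le\big(4p\sigma\sqrt{3\kappa}\big)^{-1},
\qquad\text{that is,}\qquad
\sigma^r\ge8\sqrt3\cdot2^{-d}\,p\sqrt\kappa.
\]
This holds because $d\ge3$ and $\sigma^r\ge2p\sqrt\kappa$.

Now consider $\fa=\fp_\pm$. If $8\sigma^2<p$, then \eqref{eq:pair} shows that the class of $z$ modulo $\fa$ determines $z$. The bound just proved applies, and it is stronger than required.

Suppose instead that $8\sigma^2\ge p$. The square $[-\sigma,\sigma]^2$ is covered by
\[
\big(\lfloor2\sigma\sqrt{2/p}\rfloor+1\big)^2\le32\sigma^2/p
\]
half-open squares of side $\sqrt{p/2}$. By \eqref{eq:pair}, each of these contains at most one integer pair $(a,b)$ with a prescribed value of $a\pm\iota b$ modulo $p$. Before conditioning, each of the $dn/2$ independent coefficient pairs of $z$ thus takes a prescribed value with probability at most $8/p$. Under $\zeta$, each class modulo $\fa$ has probability at most $2(8/p)^{dn/2}$. After taking $(n/2)$th roots, and using $d\ge3$ and $p\ge8$, we see that A2 follows from
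\[
2(8/p)^3\le(48pL^2)^{-1},\qquad\text{that is,}\qquad p^2\ge49152\,L^2.
\]
We have $L^2\le c_1^2\,p\,(n\log n)^{3/2}$ and $p\ge\frac12n^{3/2}\log^2n$, so this inequality holds for all large $n$.
\end{proof}

\end{document}
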